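# Two Qudits and Their Time-Reversal Invariant Bell Bases

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Charge conjugation in the Dirac representation does not mix the four Bell states of two qubits. The corresponding property is examined here for two d-level systems and any local symmetry, unitary or antiunitary. The question is reduced to the case of integer spins under time reversal, where it asks for d² real orthogonal matrices of odd order d that are mutually orthogonal in the trace inner product. Such matrices are known not to exist for d = 3. We show that they exist for **all but finitely many** d. Explicit constructions, assembled from the two-qubit eigenspaces of charge conjugation, are given for all d = 4k+1 other than 5, 9, 33 and 45. A parity obstruction to these constructions for d = 4k+3 is overcome in all sufficiently large dimensions. This settles, outside a finite set of dimensions, a problem posed by Song, Chen and Liu.

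## I. INTRODUCTION

Teleportation and dense coding with two d-level systems (qudits) A and B rest on an orthonormal basis of d² maximally entangled states, which we call a Bell basis. Rajagopal and Rendell [1] studied the Bell basis of two qubits in the Dirac representation. They found that charge conjugation C sends every Bell state to a multiple of itself, whereas time reversal T, parity P and the products of the three mix the states. We call a basis **invariant** under a symmetry which sends each member to a multiple of itself.

Werner [2] has constructed Bell bases for all d from Latin squares and complex Hadamard matrices, and Musto and Vicary [3] have extended this method to quantum Latin squares. Girard et al [4] have studied maximally entangled bases of the symmetric and antisymmetric subspaces. More recently, Song, Chen and Liu [5] have asked for the largest number N(d) of mutually orthogonal real maximally entangled states. They noted that N(d) = d² when d is a power of two, found N(3) = 4, and gave the general bound N(d) ≥ d. We know of no earlier real Bell basis in any odd dimension d > 1.

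Our aim is to find the local symmetries of two qudits which have an invariant Bell basis. The only difficult case turns out to be the problem of [5], and our main result is the following.

*A real Bell basis exists, that is N(d) = d², for*

*(a) every even d;*

*(b) every d ≡ 1 (mod 4), except possibly d = 5, 9, 33, 45;*

*(c) every sufficiently large d ≡ 3 (mod 4).*

In section II, we reduce the symmetry problem to that of real Bell bases and prove the elementary part (a). In section III, we show how the two-qubit eigenspaces of C can be assembled into a real Bell basis of odd dimension. Part (b) is derived in section IV. Part (c) needs a new building block, which is constructed in section V. Section VI contains the physical consequences and the cases left open.

## II. BELL BASES OF TWO QUDITS - UNITARY AND ANTIUNITARY SYMMETRY

To each d×d matrix U we associate the vector

$$|U\rangle=\frac{1}{\sqrt d}\sum_{j,k}U_{jk}\,|j\rangle_A|k\rangle_B ,\qquad \langle U|V\rangle=\frac1d\,\mathrm{Tr}\,U^\dagger V. \tag{1}$$

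It is a maximally entangled state exactly when U is unitary. A Bell basis is thus a set of d² trace-orthogonal unitary matrices. An example is the Weyl basis $X^aZ^b$, where $X|j\rangle=|j+1\rangle$ and $Z|j\rangle=e^{2\pi ij/d}|j\rangle$.

We first take a unitary symmetry $S_A\otimes S_B$, and suppose that $S_AU_nS_B^T=\lambda_nU_n$ for a Bell basis $U_n$. The unitary matrices $V_n=U_nU_1^\dagger$ then obey

$$S_AV_nS_A^\dagger=\mu_nV_n,\qquad V_n^\dagger S_AV_n=\mu_nS_A,\qquad \mu_n=\lambda_n\bar\lambda_1 . \tag{2}$$

The $V_n$ are complete, so by the first relation the $\mu_n$ include all ratios of eigenvalues of $S_A$. By the second, multiplication by $\mu_n$ preserves the spectrum of $S_A$ with its multiplicities. The finite group of phases preserving this spectrum therefore acts transitively on it. Also $S_B^T=\lambda_1U_1^\dagger S_A^\dagger U_1$. Conversely, the Weyl basis is invariant under $Z^{d/k}\otimes Z^{-d/k}$ whenever k divides d. We conclude:

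*A local unitary symmetry has an invariant Bell basis if and only if, for some divisor k of d, the spectrum of each factor consists, up to an overall phase, of the k-th roots of unity with equal multiplicities.*

This accounts for part of the pattern found in [1]. The operators T, P, PT and TC defined there act on one qubit only, and so they mix every Bell basis. Each of C, CP and TCP leaves some Bell basis invariant.

We next take an antiunitary symmetry $\Theta=\Theta_A\otimes\Theta_B$, such as the physical time reversal of two spins. An antiunitary operator with a basis of eigenvectors has square 1. Hence $\Theta_A^2$ and $\Theta_B^2$ must be reciprocal scalars. These scalars are real, since an antiunitary operator commutes with its square, and so

$$\Theta_A^2=\Theta_B^2=\pm1 . \tag{3}$$

With the upper sign, each factor is complex conjugation K in a suitable basis. With the lower sign, d is even and each factor has the form JK, where $J=i\sigma_2\otimes 1$ [6]. Accordingly $\Theta$ acts as $U\to\bar U$ or as $U\to J\bar UJ^T$.

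For even d one basis serves both signs. Let V run over the Weyl basis of order d/2, and put

$$O=\big(1\otimes \mathrm{Re}\,V+i\sigma_2\otimes \mathrm{Im}\,V\big)(\tau\otimes1),\qquad \tau\in\{1,\ i\sigma_2,\ \sigma_1,\ \sigma_3\}. \tag{4}$$

These d² matrices are real orthogonal, and $JOJ^T=\pm O$. Writing $t=\mathrm{Tr}\,V^\dagger V'$, we have

$$\mathrm{Tr}\,O^TO'=\mathrm{Tr}\big[\tau'\tau^T(\mathrm{Re}\,t+i\sigma_2\,\mathrm{Im}\,t)\big]=d\,\delta_{VV'}\delta_{\tau\tau'} . \tag{5}$$

This proves part (a).

There remains odd d with $\Theta$ acting as $U\to\bar U$. An eigenvector can then be made real by a phase, so that an invariant Bell basis exists exactly when a real one does.

The failure for d = 3, found in [5], has a short explanation. After changes of sign the matrices are rotations, represented by unit quaternions $q_n\in\mathbb R^4$. Orthogonality reads $4(q_m\cdot q_n)^2=1$. Twice the Gram matrix of six such quaternions is congruent modulo 2 to the matrix with zero diagonal and all other entries 1, whose determinant is −5. It would thus have rank six, which is impossible in $\mathbb R^4$.

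We now turn to larger odd d.

## III. REAL BELL BASES FROM THE TWO QUBIT EIGENSPACES OF C

The charge conjugation of [1] is proportional to $\sigma_2\otimes\sigma_2$. Its eigenspaces are spanned by the Bell states $\Phi_+,\Psi_-$ and $\Phi_-,\Psi_+$, that is by the matrices $1,i\sigma_2$ and $\sigma_3,\sigma_1$. Every normalized real superposition within either pair is maximally entangled. We place copies of these pairs inside larger matrices.

Given real orthonormal pairs $p,p'$ and $q,q'$, we call the real span of

$$A=pq^T+p'q'^T,\qquad B=pq'^T-p'q^T \tag{6}$$

a **tile**. Its row plane is the span of $p,p'$ and its column plane is the span of $q,q'$. The matrices A and B are trace-orthogonal and have squared norm 2. For every θ, the matrix $A\cos\theta+B\sin\theta$ maps the column plane isometrically onto the row plane, and vanishes on the orthogonal complement.

Consider a simple graph Γ with three kinds of vertices, called rows, columns and labels, whose edges join vertices of different kinds. Let $\mathcal M(\Gamma)$ be the real span of the matrix units $E_{rc}$ belonging to the row-column edges. A **tiling** of Γ is an orthogonal decomposition of $\mathcal M(\Gamma)$ into tiles, each carrying a label, such that for every label s:

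(i) the row planes of the tiles labelled s form an orthogonal decomposition of the coordinate space of the rows adjacent to s;

(ii) their column planes form an orthogonal decomposition of the coordinate space of the columns adjacent to s.

Counting dimensions shows that a graph tiled by n tiles has 2n edges of each of the three kinds. Also, *an edge-disjoint union of tiled graphs is tiled*, because each space in the definition splits as an orthogonal sum.

The basic example has two rows, two columns and two labels, with all twelve possible edges. This graph is an **octahedron**. It is tiled by the two eigenspaces of C, one for each label.

Now let $\Gamma_d$ have its rows, columns and labels each indexed by the same d-element set. Two vertices of different kinds are adjacent when their indices differ. We call an odd number d **admissible** if $\Gamma_d$ has a tiling. Trivially 1 is admissible.

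In a tiling of $\Gamma_d$, each label s is carried by (d−1)/2 tiles, with generators $A_{sk},B_{sk}$ as in eq.(6). For $a=0,\dots,d-1$ we define

$$O_{s,a}=E_{ss}+\sum_{k=1}^{(d-1)/2}\Big(A_{sk}\cos\frac{2\pi ak}{d}+B_{sk}\sin\frac{2\pi ak}{d}\Big). \tag{7}$$

This matrix fixes the coordinate vector $e_s$. By (i) and (ii) it maps the complement of $e_s$ isometrically onto itself, so it is real orthogonal. Distinct tiles are orthogonal to each other and to all the $E_{ss}$. Therefore

$$\mathrm{Tr}\,O_{s,a}^TO_{s',a'}=\delta_{ss'}\Big(1+2\sum_{k=1}^{(d-1)/2}\cos\frac{2\pi(a-a')k}{d}\Big)=d\,\delta_{ss'}\delta_{aa'} . \tag{8}$$

Thus *every admissible dimension has a real Bell basis*. Eq.(7) is a real counterpart of Werner's construction [2], with a tile replacing each pair of conjugate Fourier modes. The next two sections supply the tilings.

## IV. REAL BELL BASES IN DIMENSIONS 4k+1

Here we decompose $\Gamma_d$ into octahedra. The tools are the difference method, prolongation of Latin squares and filling of holes, all standard in design theory [7].

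Let G be an abelian group of order d = 4k+1. Suppose we have k triples (x,y,z) in G such that each of the three lists

$$\pm x\pm y,\qquad \pm y\pm z,\qquad \pm z\pm x, \tag{9}$$

taken over all triples and all signs, contains every nonzero element of G exactly once. Conditions of this kind also occur for cyclic triplewhist tournaments [7].

For each triple and each $t\in G$, take the octahedron with rows $t\pm x$, columns $t\pm y$ and labels $t\pm z$. For a row r and a column $c\ne r$, the difference c−r determines the triple and the signs, after which r determines t. The same holds for the other two kinds of edges. These octahedra therefore partition the edges of $\Gamma_d$. The triples in Table I show in this way that

$$d=13,\ 17,\ 21,\ 25,\ 29,\ 41 \tag{10}$$

are admissible.

To combine these dimensions we use the theorem of Bose, Shrikhande and Parker [8], that a pair of orthogonal Latin squares exists in every order except 2 and 6. Equivalently, in every such order some Latin square splits into transversals. A transversal is a set of cells containing each row, column and label once.

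Let $u\ge3$, $u\neq6$ and $a\ne2,6$. Take such a square of order u, and rename its columns and labels so that one of the transversals consists of the triples (i,i,i). Form its direct product with such a square of order a. The indices now fall into u classes of size a. The cells outside the u diagonal blocks split into a(u−1) transversals. The row, column and label of each such cell lie in three different classes.

Choose $b\le a(u-1)$ of these transversals. For each one introduce a new index n, and replace each of its triples according to

$$(r,c,s)\ \longrightarrow\ (n,c,s),\ (r,n,s),\ (r,c,n). \tag{11}$$

The b new indices form one more class. With the diagonal blocks omitted, the triples now cover exactly once every edge joining different classes, and cover no edge within a class.

Next replace every index by m copies, with m even. Each triple becomes a complete tripartite graph with m vertices of each kind. This graph is a union of edge-disjoint octahedra, as is seen by pairing its vertices and using any Latin square of order m/2.

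Finally adjoin one index ∞. The uncovered edges are those inside the sets formed by one class together with ∞. They make up u copies of $\Gamma_{ma+1}$ and one copy of $\Gamma_{mb+1}$, which are edge-disjoint. Under the stated conditions on u, a, b and m, we have therefore proved

$$ma+1\ \text{and}\ mb+1\ \text{admissible}\ \Longrightarrow\ mau+(mb+1)\ \text{admissible}. \tag{12}$$

Take m = 4, a = 3 and b = 0, 3, 4, 5. Then 12u+1, 12u+13, 12u+17 and 12u+21 are admissible for all $u\ge3$ with $u\ne6$. This gives 37, and every $d\equiv1\pmod 4$ from 49 onward except 89 and 93. These two also follow from eq.(12) with m = 4, since 89 = 12·5+29 and 93 = 16·5+13. Together with eq.(10), this proves part (b).

## V. REAL BELL BASES IN DIMENSIONS 4k+3

A tiling of $\Gamma_d$ has d(d−1)/2 tiles, which is odd for d = 4k+3. Octahedra supply tiles in pairs, so they cannot suffice. We first construct some graph with an **odd** number of tiles, and then decompose $\Gamma_d$ into copies of it.

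Fix two rows r, r′, and identify the real matrix $e_rv^T+e_{r'}v'^T$ with the complex vector $v+iv'$. The trace inner product becomes the real part of the Hermitian one. We call a nonzero complex vector u isotropic if $u^Tu=0$. Its real and imaginary parts are then orthogonal and of equal length. By eq.(6) the complex line through u is a tile, whose column plane is spanned by Re u and Im u. An orthogonal basis of isotropic vectors thus decomposes a strip of two rows into tiles.

We begin with such a basis of odd size. Let $W=\mathbb R^9$ have the coordinate vectors $x_j,y_j,z_j$, with j taken modulo 3. Put $\kappa=1/2$ and $\eta=\sqrt3/2$. Let $(X_k,Y_k,Z_k)$, $k=1,\dots,9$, be the nine orthonormal triples

$$(x_j,\ y_j,\ z_j),\qquad(\kappa x_j\pm\eta x_{j+1},\ \ \kappa y_j\mp\eta y_{j+1},\ \ -z_j). \tag{13}$$

With $\omega=e^{2\pi i/3}$ we define

$$o_k=\frac{X_k+Y_k+Z_k}{\sqrt3},\qquad u_k=\frac{X_k+\omega Y_k+\omega^2Z_k}{\sqrt3}. \tag{14}$$

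The vectors

$$f_j=\frac{x_j+y_j+z_j}{\sqrt3},\qquad g_j=\frac{x_j+y_j-2z_j}{\sqrt6},\qquad h_j=\frac{x_j-y_j}{\sqrt2}$$

are orthonormal, and the $o_k$ are just $f_j$ and $(g_j\pm h_{j+1})/\sqrt2$. So the $o_k$ form an orthonormal basis of W. The $u_k$ are their images under a single diagonal unitary matrix, and hence form an orthonormal basis of $\mathbb C^9$.

Since $1+\omega+\omega^2=0$, we have $u_k^Tu_k=u_k^To_k=0$. Each $u_k$ is therefore isotropic. Its column plane $P_k$ is the orthogonal complement of $o_k$ in the span of $X_k,Y_k,Z_k$.

The $P_k$ are not coordinate planes, so further tiles are needed to satisfy (ii). To find them we use the universal group of the lattice of subspaces, a notion from quantum logic [9]. A **frame** is a set of nine mutually orthogonal lines in W. Consider finite formal integer combinations of lines, modulo the subgroup generated by the differences of two frames.

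For a subspace E, let [E] be the class of the sum of the lines in an orthogonal decomposition of E. This does not depend on the decomposition, because any two can be completed to frames by the same lines. The class [E] is additive over orthogonal sums. We write [p] for the class of the line through p.

For orthonormal p, q we set

$$[p\to q]=[\kappa p+\eta q]+[\kappa p-\eta q]. \tag{15}$$

We need two rules, the second for any four orthonormal vectors $p,p',q,q'$:

$$[p\to q]+[q\to p]=2[p]+2[q], \tag{16a}$$

$$[p\to q]+[p'\to q']=[p\to q']+[p'\to q]. \tag{16b}$$

The first holds because $\kappa p\pm\eta q$ is orthogonal to $\kappa q\mp\eta p$.

For the second, identify the span E of the four vectors with $\mathbb C^2$ by $p=(1,0)$, $p'=(i,0)$, $q=(0,1)$, $q'=(0,i)$. For a phase λ, consider the real plane $G_\lambda$ and its orthogonal complement $G'_\lambda$ in E:

$$G_\lambda=\{(\kappa v,\ \eta\lambda v):v\in\mathbb C\},\qquad G'_\lambda=\{(\eta v,\ -\kappa\lambda v):v\in\mathbb C\}. \tag{17}$$

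The left side of eq.(16b) is $[G_1]+[G_{-1}]$ and the right side is $[G_i]+[G_{-i}]$. With $\zeta=e^{i\pi/4}$, the unit vectors

$$(\kappa,\ \eta),\quad(i\kappa,\ -i\eta),\quad(\eta\zeta,\ i\kappa\zeta),\quad(\eta\bar\zeta,\ -i\kappa\bar\zeta) \tag{18}$$

lie in $G_1,G_{-1},G'_{-i},G'_i$ respectively. Their mutual Hermitian products are $\pm i(\kappa^2-\eta^2)$ or $\pm i\sqrt2\,\kappa\eta$, all purely imaginary. They thus form a real orthonormal basis of E, and so do their multiples by i. The eight vectors contain an orthonormal basis of each of the four planes. Hence

$$[G_1]+[G_{-1}]+[G'_{-i}]+[G'_i]=2[E].$$

Since $[G'_\lambda]=[E]-[G_\lambda]$, this is eq.(16b).

We apply eq.(16b) three times:

$$\begin{aligned}
[x_1\to x_2]+[y_1\to y_2]&=[x_1\to y_2]+[y_1\to x_2],\\
[x_2\to x_3]+[y_3\to y_1]&=[x_2\to y_1]+[y_3\to x_3],\\
[x_3\to x_1]+[y_2\to y_3]&=[x_3\to y_3]+[y_2\to x_1].
\end{aligned} \tag{19}$$

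On the right every arrow occurs together with its reverse. By eq.(16a) the total is $2\sum_j([x_j]+[y_j])$. Eq.(13) now gives

$$\begin{aligned}
\sum_k[P_k]+[W]&=\sum_k\big([X_k]+[Y_k]+[Z_k]\big)\\
&=\sum_j\big([x_j]+[y_j]+3[z_j]+[x_j\to x_{j+1}]+[y_j\to y_{j+1}]\big)=3[W].
\end{aligned} \tag{20}$$

It follows that $\sum_k[P_k^\perp]=7[W]$.

Let $F_k$, for $k=1,\dots,9$, be a set of seven orthogonal lines spanning $P_k^\perp$. The last equality says that the formal sum of the $F_k$, less seven frames, is a finite sum of differences of frames. Moving the negative terms across, we obtain frames $F_{10},\dots,F_{n+2}$ and $D_1,\dots,D_n$ such that

$$F_1+\dots+F_{n+2}=D_1+\dots+D_n \tag{21}$$

holds as an equality of **multisets of lines**.

Match equal lines on the two sides, and number the matched pairs $\alpha=1,\dots,L$, where L = 9n. The α-th line has a unit vector $\ell_\alpha$, and belongs to $F_{k(\alpha)}$ on the left and to $D_{j(\alpha)}$ on the right.

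We can now define the graph. Choose an odd integer $M\ge L$, and let t run over the integers modulo M. The vertices are as follows.

- The columns are the nine coordinates of W and L new coordinates $w_\alpha$.
- There is a pair of rows for each (j,t) with $0\le j\le n$.
- The labels are $s(k,t)$ for $1\le k\le n+2$, and $s'(j,t)$ for $1\le j\le n$.

The tiles are specified by their isotropic vectors:

$$\begin{array}{lll}
u_k & \text{on the row pair }(0,t), & \text{with label } s(k,t),\quad k\le9;\\
\ell_\alpha+iw_\alpha & \text{on the row pair }(j(\alpha),t), & \text{with label } s(k(\alpha),t+\alpha);\\
\ell_\alpha-iw_\alpha & \text{on the row pair }(j(\alpha),t), & \text{with label } s'(j(\alpha),t+\alpha).
\end{array} \tag{22}$$

Each row and each label is joined to the nine columns of W and to the $w_\alpha$ occurring in its tiles. Each label is also joined to the rows of its tiles. We call this graph $\Gamma_*$, and check that eq.(22) tiles it.

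On the row pair (0,t), the $u_k$ form an orthogonal basis of $\mathbb C^9$. On a row pair (j,t) with $j\ge1$, the eighteen vectors $\ell_\alpha\pm iw_\alpha$ form an orthogonal basis on the adjacent columns, because $D_j$ is a frame. So the tiles decompose $\mathcal M(\Gamma_*)$ orthogonally.

The label s(k,t) receives one tile for each α with $k(\alpha)=k$, from the row pair $(j(\alpha),t-\alpha)$. If $k\le9$ it receives one more, from (0,t). These row pairs are distinct because $M\ge L$, which proves (i).

The column planes of these tiles are the spans of $\ell_\alpha,w_\alpha$, together with $P_k$ if $k\le9$. By the choice of $F_k$ they are mutually orthogonal, and they span W together with the $w_\alpha$ concerned. This proves (ii). The same argument applies to $s'(j,t)$, with $D_j$ in place of $F_k$.

The number of tiles is M(9+2L), which is odd. Hence *$\Gamma_*$ is a tiled graph with e edges of each kind, where*

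$$e=2M(9+2L)\equiv2\pmod 4 . \tag{23}$$

To pass from $\Gamma_*$ to $\Gamma_d$ we follow the cyclotomic method of Wilson [10], and use this theorem from his paper. Given integers $e,v\ge2$, let $q\equiv1\pmod e$ be a prime power, sufficiently large in terms of e and v. Let H be the subgroup of index e in the multiplicative group of the field $\mathbb F_q$. Then, for any assignment of cosets $H_{ij}$ of H to the pairs $1\le i<j\le v$, there are $a_1,\dots,a_v\in\mathbb F_q$ with $a_j-a_i\in H_{ij}$ for all i < j.

Number the v vertices of $\Gamma_*$ with the rows first, then the columns, then the labels. Since e+1 is prime to 2e, Dirichlet's theorem gives arbitrarily large primes $q\equiv e+1\pmod{2e}$. These satisfy $q\equiv1\pmod e$ and, by eq.(23), $q\equiv3\pmod4$.

For each of the three kinds of edges, assign the e cosets bijectively to the e edges of that kind. Assign arbitrary cosets to all other pairs. Wilson's theorem supplies the $a_i$, which are necessarily distinct. The maps

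$$i\ \longmapsto\ ha_i+t,\qquad h\in H,\quad t\in\mathbb F_q, \tag{24}$$

with the kind of each vertex retained, place copies of $\Gamma_*$ in $\Gamma_q$.

Consider a row r and a column $c\ne r$ of $\Gamma_q$. The coset of c−r selects exactly one row-column edge ij of $\Gamma_*$. Then $c-r=h(a_j-a_i)$ determines h, and r determines t. The other two kinds of edges behave in the same way. The copies therefore partition the edges of $\Gamma_q$, and *the prime q ≡ 3 (mod 4) is admissible*.

Finally we use eq.(12) with m = 2. Taking a = 8 and b = (q−1)/2 shows that q+16u is admissible for all large u. Five consecutive such u give admissible numbers in each of the classes 3, 7, 11, 15, 19 modulo 20. Taking a = 10, we may add any sufficiently large multiple of 20 to each of these five numbers. Every sufficiently large $d\equiv3\pmod4$ is thus admissible, which proves part (c).

## VI. CONCLUDING REMARKS

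The invariance of the Bell states under charge conjugation, noticed for two qubits in [1], has been extended here to a classification of local symmetries. For unitary symmetries the criterion of Sec.II holds in every dimension. For antiunitary ones, the necessary condition (3) is also sufficient in all but finitely many dimensions.

Time reversal of a spin j has square $(-1)^{2j}$. Two such spins therefore have a time-reversal invariant Bell basis for every half-integer j, for every even j except possibly 2, 4, 16 and 22, and for every sufficiently large j. They have none for j = 1. By Werner's correspondence [2], each real Bell basis also gives teleportation and dense coding schemes with d² messages in which the shared state, the measurement and the local operations are all real.

The classification is not complete in small dimensions. We have not decided d = 5, 9, 33, 45, nor the values 7, 11, 15, … below the threshold of Sec.V. We have not evaluated that threshold, and the method would give a very large one. Whether d = 3 is the only true exception remains open.

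# TABLE I: Triples satisfying the condition of eq.(9)

The group is $\mathbb Z_d$, except for d = 25, where it is $\mathbb Z_5\times\mathbb Z_5$ and ab stands for (a,b). Sums and differences are listed up to sign.

| d | (x, y, z) | x ± y | y ± z | z ± x |
|---|---|---|---|---|
| 13 | (1, 3, 4) and its cyclic shifts | 4, 2 | 6, 1 | 5, 3 |
| 17 | (1, 2, 7) | 3, 1 | 8, 5 | 8, 6 |
| | (2, 4, 3) | 6, 2 | 7, 1 | 5, 1 |
| | (4, 8, 6) | 5, 4 | 3, 2 | 7, 2 |
| | (8, 1, 5) | 8, 7 | 6, 4 | 4, 3 |
| 21 | (4, 1, 6) | 5, 3 | 7, 5 | 10, 2 |
| | (5, 9, 1) | 7, 4 | 10, 8 | 6, 4 |
| | (3, 5, 4) | 8, 2 | 9, 1 | 7, 1 |
| | (2, 8, 10) | 10, 6 | 3, 2 | 9, 8 |
| | (4, 5, 1) | 9, 1 | 6, 4 | 5, 3 |
| 25 | (22, 34, 43), its double, and their cyclic shifts | 01, 43 | 22, 41 | 10, 21 |
| 29, 41 | (λ, 2λ, 4λ) | 3λ, λ | 6λ, 2λ | 5λ, 3λ |

For d = 25, the six listed elements lie one on each of the six lines through the origin. For d = 29 and 41, λ runs over the nonzero squares modulo d, taken up to sign. For both primes −1 and 5 are squares and 3 is not, so each listed pair consists of a square and a nonsquare.
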